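\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\sqrt{-1}}
\newcommand{\oM}{\overline{M}}
\newcommand{\uU}{\underline{U}}
\newcommand{\upsi}{\underline{\psi}}
\newcommand{\uphi}{\underline{\varphi}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Geodesics in the space of Sasakian metrics]{A short proof of the
regularity of geodesics in the space of Sasakian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

This paper concerns the Dirichlet problem for geodesics in the space of
Sasakian metrics, the odd dimensional counterpart of the problem solved by
Chen \cite{Chen} in K\"ahler geometry. Guan and Zhang \cite{GZ} proved that
it has a unique solution with bounded Laplacian. They deduced that the
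geodesic distance is a metric, and that transverse K\"ahler metrics of
constant scalar curvature are unique when the basic first Chern class is
negative or zero. We give a new proof of their regularity theorem, in which
one inequality takes the place of the gradient estimate, the boundary
barrier argument and the Laplacian estimate.

Let $(M,g)$ be a compact connected Sasakian manifold of dimension $2n+1$,
with Reeb field $\xi$ and contact form $\eta$. The metric $dr^2+r^2g$ on the
cone $M\times\mathbb R^+$ is K\"ahler, with K\"ahler form
$\bar\omega=\frac12d(r^2\eta)$. A function on $M$ or on the cone is
{\bf basic} if $\xi$ annihilates it. For a smooth basic function $\varphi$
on $M$, put $\eta_\varphi=\eta+d_B^c\varphi$, so that
$d\eta_\varphi=d\eta+\ii\partial_B\bar\partial_B\varphi$. The space of
Sasakian metrics is
\[
\mathcal H=\{\varphi\in C_B^\infty(M):\
\eta_\varphi\wedge(d\eta_\varphi)^n\neq0\}.
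\]
For $\varphi\in\mathcal H$ the form $\frac12d\eta_\varphi$ is transversally
positive, because it is so at a minimum of $\varphi$ and never degenerates.
It is the transverse K\"ahler form of a Sasakian metric $g_\varphi$.

Fix $\varphi_0,\varphi_1\in\mathcal H$, and consider paths $\varphi$ with
\begin{equation}\label{geo}
\left\{
\begin{array}{l}
\big(\varphi_{tt}-\frac14|d_B\varphi_t|^2_{g_\varphi}\big)\,
\eta_\varphi\wedge(d\eta_\varphi)^n=\epsilon\,\eta\wedge(d\eta)^n
\quad\text{on }M\times(0,1),\\[2pt]
\varphi|_{t=0}=\varphi_0,\qquad \varphi|_{t=1}=\varphi_1 .
\end{array}\right.
\end{equation}
The case $\epsilon=0$ is the geodesic equation of \cite{GZ1}. Following
\cite{GZ}, we identify $M\times[0,1]$ with $\oM=M\times[1,\frac32]$ by
$t=2(r-1)$, and write
\begin{equation}\label{Omega}
\psi=\varphi+4\log r,\qquad
\Omega_\psi=\bar\omega+\frac{r^2}{2}\ii
\Big(\partial\bar\partial\psi-\frac{\partial\psi}{\partial r}\,
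\partial\bar\partial r\Big).
\end{equation}
Then (\ref{geo}) is the case $f=r^2$ of the problem
\begin{equation}\label{cma}
\left\{
\begin{array}{l}
\Omega_\psi^{n+1}=\epsilon f\,\bar\omega^{n+1}\quad\text{on }\oM,\\[2pt]
\psi|_{r=1}=\varphi_0,\qquad \psi|_{r=\frac32}=\varphi_1+4\log\frac32,
\end{array}\right.
\end{equation}
where $f$ is a positive smooth basic function on $\oM$
(Proposition \ref{local}). Since $\mathcal H$ is invariant under adding
constants, these are arbitrary boundary data in $\mathcal H$.

\begin{defi}
The space $C^2_w(\oM)$ consists of the functions $\psi\in C^1(\oM)$ with
bounded Laplacian, normed by $\|\psi\|_{C^1}+\|\Delta\psi\|_{L^\infty}$.
We call $\varphi$ a $C^2_w$ geodesic from $\varphi_0$ to $\varphi_1$ if
$\psi=\varphi+4\log r$ lies in $C^2_w(\oM)$, has the boundary values in
(\ref{cma}), and satisfies $\Omega_\psi\ge0$ and $\Omega_\psi^{n+1}=0$
almost everywhere.
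\end{defi}

In \cite{GZ} this space is described as a closure of the smooth functions.
The limits constructed there are limits with bounded norm, so that the
Laplacian is bounded but is not shown to be continuous (compare \cite{DL}).
We use the notation in this customary sense.

The following statement contains Theorem 1 of \cite{GZ}. It also contains
the $C^{1,1}$ regularity obtained later by Chu \cite{Chu}.

\begin{thm}\label{main}
Let $\varphi_0,\varphi_1\in\mathcal H$.
\begin{enumerate}
\item For each positive smooth basic $f$ and each $0<\epsilon\le1$, problem
(\ref{cma}) has exactly one smooth solution $\psi_\epsilon$. It is basic,
$\Omega_{\psi_\epsilon}>0$, and $\|\psi_\epsilon\|_{C^2(\oM)}\le C$ with $C$
independent of $\epsilon$. In particular $\psi_\epsilon$ is uniformly
bounded in $C^2_w(\oM)$.
\item There is exactly one $C^2_w$ geodesic from $\varphi_0$ to $\varphi_1$.
It is basic and of class $C^{1,1}$. It is the limit as $\epsilon\to0$, in
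$C^{1,\alpha}$ for every $\alpha<1$, of the solutions $\varphi_\epsilon$ of
(\ref{geo}), and the forms $\Omega_{\varphi_\epsilon+4\log r}$ are positive
and uniformly bounded.
\end{enumerate}
\end{thm}

The proof in \cite{GZ}, like the K\"ahler proofs \cite{Chen,Bl}, rests on
three separate arguments: a gradient estimate, a boundary estimate by the
barriers of B.~Guan \cite{BGuan}, and a Laplacian estimate in the manner of
Yau \cite{Yau}. The known bounds on the real Hessian \cite{CTW,Chu} take
these as input and add a fourth argument. Here we prove directly from the
$C^0$ estimate that
\begin{equation}\label{key}
D^2w\le C\,t(1-t),
\end{equation}
where $w$ is the difference between the solution and a subsolution, and
$D^2$ is the real Hessian in the transverse variables. Since also
$0\le w\le Ct(1-t)$, Taylor's formula gives $|Dw|\le Ct(1-t)$. This is at
once the transverse gradient estimate and the mixed second derivative
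estimate at the boundary, and the rest of the $C^2$ bound takes a few lines.

To prove (\ref{key}), we multiply the direction of differentiation by a
holomorphic function, chosen to cancel the gradient of the weight at the
maximum point. No third order terms then have to be estimated, and neither
curvature nor normal coordinates appear.

Several ingredients come from earlier work. The transverse form of the
equation appears in \cite{JZ,vC}. The use of $w$ as a barrier is due to
B.~Guan \cite{BGuan}, and the exponential weight is that of \cite{Yau}.
Second derivatives along the manifold were estimated separately from those
in time by He \cite{He} for the Laplacian, by Berman \cite{Be} for the real
Hessian in the polarized case, and recently in \cite{GJWX} after a Legendre
transform. Composing a solution with holomorphic maps and using concavity
goes back to Bedford and Taylor \cite{BT}, and varying the direction of
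differentiation is the principle of Krylov's method \cite{Kr2,DS}. A
holomorphic vector field of stationary length is a familiar device from the
Schwarz lemma. The closest estimate is that of Chu, Tosatti and Weinkove
\cite{CTW}, where the same freedom is exploited through the second
derivatives of the largest eigenvalue. We have not found (\ref{key}), or its
use in place of the other estimates, in the literature.

Section 2 puts the equation in local form and settles uniqueness. Section 3
proves (\ref{key}). In Section 4 we deduce the $C^2$ estimate and
Theorem \ref{main}. Beyond linear elliptic theory, we quote only Bony's
maximum principle and the Evans--Krylov theorem, and neither enters the
estimate that is uniform in $\epsilon$.

\section{The equation in foliation charts}

Near each point of $M$ there are coordinates $(x,z^1,\dots,z^n)$ in which
$\xi=\partial/\partial x$, the $z^i$ are holomorphic functions on the cone,
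and $d\eta=\ii\rho_{i\bar j}\,dz^i\wedge d\bar z^j$ for a function $\rho(z)$;
see \cite{BG}. We fix finitely many such charts, of the form $I\times B_4$
with $I$ an interval about $0$ and $B_R=\{|z|<R\}$, such that the sets
$\frac12I\times B_1$ cover $M$.

In a chart, a basic function on $\oM$ is a function of $(z,t)$. We introduce
a complex variable $z^0$ with $t=z^0+\bar z^0$, and regard it as a function
of $Z=(z^0,z)$. Thus $\partial/\partial z^0$ and $\partial/\partial\bar z^0$
both act on it as $\partial/\partial t$. Greek indices run from $0$ to $n$,
and Latin indices from $1$ to $n$.

\begin{pro}\label{local}
Let $\psi=\varphi+4\log r$ be smooth and basic, and put $U=\rho+\varphi$.
Then $\Omega_\psi>0$ if and only if $(U_{\alpha\bar\beta})>0$, and the
equation $\Omega_\psi^{n+1}=f\bar\omega^{n+1}$ reads
\begin{equation}\label{MA}
\det(U_{\alpha\bar\beta})=F,\qquad F=r^{-2}f\det(\rho_{i\bar j}).
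\end{equation}
For paths in $\mathcal H$, problem (\ref{geo}) is equivalent to (\ref{cma})
with $f=r^2$.
\end{pro}

\begin{proof}
Take the coframe $\theta^0=\partial t=dr+\ii\,r\eta$, $\theta^i=dz^i$ on the
cone. Then
\[
\bar\omega=\frac{r^2}{2}\ii\big(r^{-2}\theta^0\wedge\bar\theta^0
+\rho_{i\bar j}\theta^i\wedge\bar\theta^j\big).
\]
For a function $v(z,t)$ the chain rule gives
$\partial\bar\partial v-\frac{\partial v}{\partial r}\partial\bar\partial r
=v_{\alpha\bar\beta}\theta^\alpha\wedge\bar\theta^\beta$. For $v=4\log r$
this equals $-r^{-2}\theta^0\wedge\bar\theta^0$. Hence
$\Omega_\psi=\frac{r^2}2\ii\,U_{\alpha\bar\beta}\,
\theta^\alpha\wedge\bar\theta^\beta$, which proves the first two claims. The
last follows from the expansion
\begin{equation}\label{schur}
\det(U_{\alpha\bar\beta})=
\Big(\varphi_{tt}-\frac14|d_B\varphi_t|^2_{g_\varphi}\Big)\det(U_{i\bar j})
\end{equation}
and from $\eta_\varphi\wedge(d\eta_\varphi)^n=\eta\wedge(d\eta_\varphi)^n$.
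\end{proof}

As a subsolution we take, with a parameter $m\ge1$,
\[
\uphi=(1-t)\varphi_0+t\varphi_1-mt(1-t),\qquad
\upsi=\uphi+4\log r,\qquad \uU=\rho+\uphi .
\]
Here $\uU_{0\bar0}=2m$. The other entries of $(\uU_{\alpha\bar\beta})$ do
not depend on $m$, and $(\uU_{i\bar j})\ge2c\,(\delta_{ij})$ on
$\bar B_3\times[0,1]$ for some $0<c\le1$. Therefore
\begin{equation}\label{sub}
(\uU_{\alpha\bar\beta})\ge\operatorname{diag}(m,c,\dots,c)
\quad\text{for all large }m.
\end{equation}
In particular $\Omega_{\upsi}>0$ for large $m$, and
$\Omega_{\upsi}^{n+1}/\bar\omega^{n+1}\to\infty$ uniformly as $m\to\infty$.

Theorem \ref{main} will be deduced from the following a priori estimate.

\begin{thm}\label{apriori}
Let $\psi$ be a smooth basic solution of
$\Omega_\psi^{n+1}=f\bar\omega^{n+1}$ with $\Omega_\psi>0$ and the boundary
values in (\ref{cma}). Then $\|\psi\|_{C^2(\oM)}\le C$, where $C$ depends
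only on $(M,g)$, $\varphi_0$, $\varphi_1$, and upper bounds for $f$ and
$\|d\log f\|_{C^1}$.
\end{thm}

The same $C$ thus serves for $\epsilon f$, for all $0<\epsilon\le1$. (The
auxiliary Theorem 2 of \cite{GZ} states a finer dependence of the $C^2_w$
bound on the data. This plays no part in Theorem \ref{main}, and we do not
pursue it.)

The remaining two lemmas of this section deal with uniqueness, and their
functions are not assumed to be basic. By linear theory, a function with
bounded Laplacian lies in $W^{2,p}_{loc}$ for every $p<\infty$. We use Bony's
maximum principle \cite{Bony}: \emph{if $v\in W^{2,p}_{loc}$, with $p$ larger
than the dimension, has a local maximum at $y_0$, then the largest eigenvalue
of its Hessian has essential lower limit at most $0$ at $y_0$.}

\begin{lem}\label{comparison}
Let $\psi,\psi'\in C^2_w(\oM)$ have the boundary values in (\ref{cma}). If
$\Omega_\psi\ge0$, $\Omega_{\psi'}\ge0$ and
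$\Omega_\psi^{n+1}\ge\Omega_{\psi'}^{n+1}$ almost everywhere, then
$\psi\le\psi'$.
\end{lem}

\begin{proof}
Both forms are bounded, being nonnegative with bounded trace. The function
$N(\Omega)=(\Omega^{n+1}/\bar\omega^{n+1})^{1/(n+1)}$ is continuous,
increasing and concave on nonnegative forms. Choose $m$ with
$N(\Omega_{\upsi})\ge N(\Omega_\psi)+1$, and let
$\psi^\delta=(1-\delta)\psi+\delta\upsi$ for $0<\delta<1$. Then
\begin{equation}\label{strict}
N(\Omega_{\psi^\delta})\ge N(\Omega_{\psi'})+\delta
\quad\text{almost everywhere.}
\end{equation}
If $\psi^\delta-\psi'$ is positive somewhere, it has an interior maximum,
where its gradient vanishes. By Bony's principle, for each $\kappa>0$ we have
$\Omega_{\psi^\delta}\le\Omega_{\psi'}+\kappa\bar\omega$ on a set of positive
measure. For small $\kappa$ this contradicts (\ref{strict}). So
$\psi^\delta\le\psi'$, and we let $\delta\to0$.
\end{proof}

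\begin{lem}\label{basic}
For $\epsilon>0$, problem (\ref{cma}) has at most one smooth solution $\psi$.
Such a solution is basic and satisfies $\Omega_\psi>0$.
\end{lem}

\begin{proof}
Write $\psi-\upsi=(r-1)v$. At $r=1$ we have
$\Omega_\psi-\Omega_{\upsi}=\frac{\ii}2(\partial r\wedge\bar\partial v
+\partial v\wedge\bar\partial r)$, so $\Omega_\psi$ is positive on the
hyperplane $\ker\partial r$. Its determinant is positive on $\oM$. Hence
$\Omega_\psi>0$ at $r=1$, and by connectedness everywhere. Uniqueness now
follows from Lemma \ref{comparison}. The flow of $\xi$ is holomorphic and
preserves $r$, $\bar\omega$, $f$ and the boundary data, so it preserves
$\psi$.
\end{proof}

\section{Transverse Hessian estimate}

Let $\psi=\varphi+4\log r$ be as in Theorem \ref{apriori}. In each chart we
work on $\bar B_3\times[0,1]$, and set
\[
w=\varphi-\uphi=U-\uU,\qquad
L=U^{\alpha\bar\beta}\partial_\alpha\partial_{\bar\beta},\qquad
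T=\sum_\alpha U^{\alpha\bar\alpha}.
\]
The letter $C$ denotes constants that depend only on the data in
Theorem \ref{apriori}. They do not depend on $m$, or on the parameter
$\Lambda$ below, until these are fixed at the end of the section.

We write $D$ and $D^2$ for the Euclidean real gradient and Hessian in
$z\in\mathbb C^n=\mathbb R^{2n}$, with $t$ held fixed. The inequality
$D^2v\le K$ means that $D^2v(e,e)\le K$ for all unit vectors $e$. Two
elementary facts will be used. First, if $v$ has oscillation at most $b$ on
$B_2$ and $D^2v\le K$ there, with $K\ge0$, then
\begin{equation}\label{taylor}
|Dv|\le b/h+Kh\quad\text{on }B_1,\qquad 0<h\le1 .
\end{equation}
This follows from $v(z-he)\le v(z)-h\,Dv(z)\cdot e+\frac12Kh^2$.

Second, a point over $\bar B_3$ in one chart lies over $B_1$ in some chart
$z'$. By the chain rule and compactness, there is a constant $C_0$ such
that, at that point, for all basic $v$ and all $K\ge0$,
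\begin{equation}\label{change}
|Dv|\le C_0|D'v|,\qquad\text{and}\qquad
D'^2v\le K\ \Longrightarrow\ D^2v\le C_0(K+|D'v|).
\end{equation}
Fix a smooth function $\chi(z)\ge0$ with $\chi=0$ on $B_2$ and
$e^\chi>2C_0+1$ on $\partial B_3$.

\begin{lem}\label{barrier}
There are constants $m_0,A\ge1$ such that, for every $m\ge m_0$,
\[
0\le w\le mt(1-t),\qquad \operatorname{osc}_M w(\cdot,t)\le m_0,
\]
and the function $W=Aw+\chi$ satisfies $LW\le-T-m^{1/(n+1)}$ in every chart.
\end{lem}

\begin{proof}
By (\ref{sub}), the trace $U^{\alpha\bar\beta}\uU_{\alpha\bar\beta}$ is at
least $cT$. By the arithmetic-geometric mean inequality it is also at least
$(n+1)(c^nm/F)^{1/(n+1)}$. So there is $a>0$ such that, for all $m$ at least
some $m_0$,
\[
Lw=n+1-U^{\alpha\bar\beta}\uU_{\alpha\bar\beta}
\le-a\big(T+m^{1/(n+1)}\big).
\]
Since $L\chi\le CT$, we may take $A=1+(C+1)/a$. The function $w$ has no
interior minimum and vanishes at $t=0,1$, so $w\ge0$. As $\varphi_{tt}>0$,
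we have $\varphi\le(1-t)\varphi_0+t\varphi_1$, that is, $w\le mt(1-t)$.
Finally, changing $m$ adds to $w$ a function of $t$ alone, so the oscillation
may be computed with $m=m_0$.
\end{proof}

The next lemma differentiates the equation twice in a direction that varies
holomorphically.

\begin{lem}\label{twist}
Let $e\in\mathbb C^n$, let $\zeta(Z)$ be holomorphic, and put $X=\zeta e$ and
$\zeta_e=e^i\zeta_i$. Then
\[
L\big(D^2U(X,X)\big)\ge (D^2\log F)(X,X)-2|\zeta_e|^2 .
\]
\end{lem}

\begin{proof}
For small real $s$, the map $P_s(Z)=(z^0,z+s\zeta(Z)e)$ is holomorphic, with
Jacobian determinant $1+s\zeta_e$. By (\ref{MA}),
\[
\log\det\big((U\circ P_s)_{\alpha\bar\beta}\big)
=(\log F)\circ P_s+\log|1+s\zeta_e|^2 .
\]
Differentiate twice at $s=0$. The right side gives
$(D^2\log F)(X,X)-2\re\zeta_e^2$. Since $\log\det$ is concave, the left side
gives at most
$L\big(\partial_s^2(U\circ P_s)|_{s=0}\big)=L\big(D^2U(X,X)\big)$.
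\end{proof}

We can now prove (\ref{key}).

\begin{pro}\label{hessian}
For a suitable $m\ge m_0$, we have $D^2w\le Ct(1-t)$ on $B_2\times[0,1]$ in
every chart.
\end{pro}

\begin{proof}
Let $C_1=m_0+e^{Am_0}$ and $\Lambda\ge C_1^2$. Let $S$ be the least number
such that
\begin{equation}\label{S}
D^2w+\Lambda\le Se^{W}\quad\text{on $\bar B_3\times[0,1]$ in every chart.}
\end{equation}
We claim that $S\le\Lambda$ when $m$ and $\Lambda$ are large. Suppose that
$S>\Lambda$. Equality holds in (\ref{S}) in some chart, at a point $p$ and in
a unit direction $e$. The time $t_0$ of $p$ is not $0$ or $1$, since there
$D^2w=0$ and $W\ge0$. Put $K=Se^{Aw(p)}$, so that $K\ge\Lambda$.

\medskip
\emph{Step 1. The point $p$ is interior, and $|Dw(p)|^2\le CK$.}
On $B_2\times\{t_0\}$ in any chart, (\ref{S}) and Lemma \ref{barrier} give
$D^2w\le Se^{Aw}\le e^{Am_0}K$. By (\ref{taylor}) with $h=K^{-1/2}$,
\[
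|Dw|\le C_1\sqrt K\le K\quad\text{on $B_1\times\{t_0\}$ in every chart.}
\]
Take a chart $z'$ in which $p$ lies over $B_1$. There (\ref{S}) gives
$D'^2w(p)\le K$. So by (\ref{change}), in the original chart,
$|Dw(p)|\le C_0C_1\sqrt K$ and
\[
Ke^{\chi(p)}=D^2w(p)(e,e)+\Lambda\le(2C_0+1)K .
\]
By the choice of $\chi$, the point $p$ does not lie over $\partial B_3$.

\medskip
\emph{Step 2. The maximum principle at $p$.}
Regard $p$ as a point of $\mathbb C^{n+1}$ with real $z^0$ coordinate, and set
\[
\zeta(Z)=1-\sum_{\alpha=0}^n W_\alpha(p)\,(z^\alpha-p^\alpha),\qquad
X=\zeta e,\qquad
|\partial\zeta|^2=U^{\alpha\bar\beta}\zeta_\alpha\overline{\zeta_\beta}.
\]
Since $w=U-\uU$, it follows from (\ref{S}) that the function
\[
Q=D^2U(X,X)-D^2\uU(X,X)+\Lambda|\zeta|^2-S|\zeta|^2e^W
\]
is nonpositive and vanishes at $p$. Hence $LQ(p)\le0$. We estimate the four
terms at $p$, where $\zeta=1$.

For the first, note that $\zeta_e=-e^iW_i(p)$ involves no derivative in $t$.
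Lemma \ref{twist} and Step 1 give
\[
L\big(D^2U(X,X)\big)\ge-C-C|DW|^2\ge-CK .
\]
For the second, write $D^2\uU(X,X)=\re(\zeta^2b)+|\zeta|^2b'$, where
$b=2\uU_{ij}e^ie^j$ and $b'=2\uU_{i\bar j}e^i\bar e^j$. These functions do
not involve $m$ and are bounded in $C^2$. By the Cauchy--Schwarz inequality,
\[
L\big(D^2\uU(X,X)\big)
=\re\big(L(b+b')+2U^{\alpha\bar\beta}\zeta_\alpha(b+b')_{\bar\beta}\big)
+b'|\partial\zeta|^2\le C\big(T+|\partial\zeta|^2\big).
\]
For the third, $L|\zeta|^2=|\partial\zeta|^2$. For the fourth, the choice of
$\zeta$ makes $p$ a critical point of $W+\log|\zeta|^2$, and $\log|\zeta|^2$
is pluriharmonic. So Lemma \ref{barrier} gives
\[
-S\,L\big(|\zeta|^2e^W\big)=-Se^WLW\ge K\big(T+m^{1/(n+1)}\big).
\]
Adding up, we obtain
\[
0\ge LQ(p)\ge(\Lambda-C)|\partial\zeta|^2+(K-C)T+\big(m^{1/(n+1)}-C\big)K,
\]
with $C$ independent of $m$ and $\Lambda$. Now fix $\Lambda>C$ and
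$m>C^{n+1}$. As $K\ge\Lambda$, the right side is positive, a contradiction.

\medskip
Thus $S\le\Lambda$. On $B_2$, where $\chi=0$, (\ref{S}) becomes
$D^2w\le\Lambda(e^{Aw}-1)$. Since $0\le w\le mt(1-t)$, the proposition
follows.
\end{proof}

\section{$C^2$ estimate and existence}

\begin{proof}[Proof of Theorem \ref{apriori}]
It is enough to work over $B_1$ in each chart. Lemma \ref{barrier},
Proposition \ref{hessian} and (\ref{taylor}) with $h=1$ give
\begin{equation}\label{grad}
|w|+|Dw|\le Ct(1-t).
\end{equation}
So $\varphi$ and $D\varphi$ are bounded. The Hessian $D^2U$ is bounded above
by Proposition \ref{hessian}. It is then bounded below as well, because
\[
D^2U(e,e)+D^2U(\ii e,\ii e)=4U_{i\bar j}e^i\bar e^j>0 .
\]

Dividing (\ref{grad}) by $t(1-t)$ and letting $t$ tend to $0$ or $1$, we see
that $D\varphi_t$ is bounded on the boundary. There $(U_{i\bar j})$ is given
by the boundary data, so (\ref{MA}) and (\ref{schur}) show that
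$\varphi_{tt}\le C$ on the boundary. Differentiating the logarithm of
(\ref{MA}) twice in $t$ gives, by concavity,
\[
L\varphi_{tt}\ge(\log F)_{tt}\ge-C .
\]
Over $B_1$ we have $L(Aw)\le-1$ by Lemma \ref{barrier}. Hence the basic
function $\varphi_{tt}-(C+1)Aw$ has no interior maximum, and
$0<\varphi_{tt}\le C$ on $\oM$. This also bounds $\varphi_t$, which equals
$\varphi_1-\varphi_0$ somewhere on each segment $\{y\}\times[0,1]$. Finally,
$|U_{i\bar0}|^2\le U_{i\bar i}U_{0\bar0}\le C$ bounds $D\varphi_t$.
\end{proof}

For existence we use the Evans--Krylov theorem up to the boundary
\cite{Ev,Kr1,CKNS} (see also \cite[\S\S17.4, 17.8]{GT}), in the following
form. \emph{Let $u$ be a smooth solution of $\mathcal F(\nabla^2u)=h$ on a
Euclidean ball or half ball. Suppose that $\mathcal F$ is smooth, concave and
uniformly elliptic on a compact convex set of matrices containing the values
of $\nabla^2u$. Then, for some $\alpha>0$, the $C^{2,\alpha}$ norm of $u$ on
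the concentric ball or half ball of half the radius is bounded. The exponent
and the bound depend only on the radius, $\mathcal F$, the convex set,
$\|u\|_{C^2}$, $\|h\|_{C^2}$, and the $C^4$ norm of $u$ on the flat part of
the boundary.}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Fix $\epsilon>0$ and a subsolution $\upsi$ with $\Omega_{\upsi}>0$. Put
$f_0=\Omega_{\upsi}^{n+1}/\bar\omega^{n+1}$, and consider
\[
\Omega_\psi^{n+1}=f_0^{1-s}(\epsilon f)^s\,\bar\omega^{n+1},
\qquad 0\le s\le1,
\]
with the boundary values in (\ref{cma}). By Lemma \ref{basic}, any smooth
solution is unique and basic, and has $\Omega_\psi>0$. Let $E$ be the set of
$s$ for which one exists. Then $0\in E$.

At a solution, the linearized operator on $\oM$ is elliptic and has no term
of order zero. So it is an isomorphism from the $C^{2,\alpha}$ functions
vanishing on $\partial\oM$ onto $C^\alpha(\oM)$. By the implicit function
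theorem and Schauder regularity, $E$ is open.

By Theorem \ref{apriori}, the solutions for $s\in E$ are bounded in $C^2$.
By (\ref{MA}), the eigenvalues of $(U_{\alpha\bar\beta})$ then lie in a
compact subinterval of $(0,\infty)$ that does not depend on $s$. The
Evans--Krylov theorem applies to $\log\det(U_{\alpha\bar\beta})=\log F$ on
$\{0\le z^0+\bar z^0\le1\}\times B_3$. Together with the Schauder estimates,
it bounds all derivatives of the solutions independently of $s$. So $E$ is
closed, and $1\in E$. The bound independent of $\epsilon$ is
Theorem \ref{apriori}.

\medskip
(2) Uniqueness follows from Lemma \ref{comparison}. For existence take
$f=r^2$, so that $\varphi_\epsilon=\psi_\epsilon-4\log r$ solves (\ref{geo}).
By (1), the forms $\Omega_{\psi_\epsilon}$ are positive and uniformly
bounded. Moreover, every sequence $\epsilon\to0$ has a subsequence along
which $\psi_\epsilon$ converges, in $C^{1,\alpha}$ for all $\alpha<1$, to a
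basic function $\psi\in C^{1,1}(\oM)$ with the right boundary values. The
second derivatives converge weakly, so $\Omega_\psi\ge0$ almost everywhere.

Let $p$ be an interior point at which $d\psi$ is differentiable; almost every
point is of this kind. Suppose that $\Omega_\psi(p)>0$. In local coordinates
$y$, let $q$ be the second order Taylor polynomial of $\psi$ at $p$ minus
$\delta|y-p|^2$, with $\delta>0$ so small that $\Omega_q(p)>0$. Then $\psi-q$
has a strict local minimum at $p$, so $\psi_\epsilon-q$ has local minima at
points $p_\epsilon\to p$. At these points
$\Omega_{\psi_\epsilon}\ge\Omega_q$, which contradicts
$\Omega_{\psi_\epsilon}^{n+1}=\epsilon r^2\bar\omega^{n+1}\to0$. Hence
$\Omega_\psi^{n+1}=0$ almost everywhere, and $\psi-4\log r$ is a $C^2_w$
geodesic. By uniqueness, the whole family converges to it.
\end{proof}

\begin{rem}
The operator $L$ does not see the direction $\xi$, which \cite{GZ} points out
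as an obstacle to boundary estimates in the transverse setting. This causes
no difficulty above, because $L$ is applied only to functions of the chart
variable $Z$. For the same reason, the proof of Theorem \ref{apriori} applies
to a compact K\"ahler manifold with its holomorphic charts, where it gives
the geodesic estimates of \cite{Chen} and \cite{CTW} together.
\end{rem}

\end{document}
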